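\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem*{ex}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bb}{\bar{\beta}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Cont}{Cont}

\title{Jet schemes of plane branches and truncated Puiseux series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Mourtada's theorem on the irreducible components of the jet schemes of a complex plane branch. The jets on which a transversal parameter has a given order are parametrized by one truncation of the Puiseux series, and the components, their number and their codimensions are read off from the order of truncation.
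\end{abstract}

\section{Introduction}

The $m$-th jet scheme $X_m$ of a complex variety $X$ has as points the solutions of the equations of $X$ in $\C[t]/(t^{m+1})$. Arcs and jets have been used to study singularities since the work of Nash \cite{N}. Their components and dimensions detect rational singularities of local complete intersections \cite{Mu} and compute log canonical thresholds \cite{ELM}.

Let $C\subset\C^2$ be a curve which is singular and analytically irreducible at $0$, and let $C_m^0\subset C_m$ be the set of jets centered at $0$. Fix a parameter $x$ transversal to $C$. We write $\Cont^{d}(x)_m$ (resp.\ $\Cont^{>d}(x)_m$) for the set of jets in $C_m^0$ on which $x$ has order $d$ (resp.\ $>d$). Let $\bb_0,\dots,\bb_g$ be the minimal generators of the semigroup of the branch, and put $e_i=\gcd(\bb_0,\dots,\bb_i)$ and $n_i=e_{i-1}/e_i$. Mourtada proved in \cite[Theorem 4.9]{Mo} that $C_m^0$ has the following irreducible components:
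\begin{align*}
&\overline{\Cont^{\kappa\bb_0}(x)_m}
&&\text{for } \kappa\ge1,\quad \kappa\bb_0\bb_1+e_1\le m,\\
&\overline{\Cont^{\kappa n_1\cdots n_{j-1}}(x)_m}
&&\text{for } 2\le j\le g,\quad \kappa\ge 1,\quad n_j\nmid\kappa,\\
&&&\qquad \kappa n_1\cdots n_{j-1}\bb_1+e_1\le m<\kappa\bb_j,\\
&\Cont^{>qn_1}(x)_m
&&\text{where } q=\#\{k\ge1 : kn_1\bb_1+e_1\le m\}.
\end{align*}
His proof compares $C$ with its approximate roots, embeds $C$ in $\C^{g+1}$, and determines the ideals of the sets $\Cont^d(x)_m$ by induction along the Puiseux exponents. Related descriptions have since been obtained for quasi-ordinary surfaces \cite{CM} and for Newton non-degenerate curves \cite{ALMM}. For the arcs with a given exact order of contact with $C$, the components are found in \cite{BBLFP}, independently of \cite{Mo}, by means of log resolutions and the topology of the Milnor fibration. See \cite{BL} for curves with several branches.

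We reprove Mourtada's result as theorem \ref{main}, without approximate roots, jet equations, resolution or induction. Along a jet $(\xi,\eta)$, the order of the equation of $C$ is an explicit increasing function of the order of contact of $\eta$ with the nearest Puiseux root over $\xi$. So the jet lies on $C$ exactly when $\eta$ agrees with a root up to a certain order $\rho$, which depends only on $m$ and $d=\ord\xi$. If the root has a fractional exponent $\le\rho$, then $\Cont^d(x)_m$ is empty. If not, the truncated root parametrizes $\Cont^d(x)_m$, which is therefore irreducible of codimension $d+[\rho]+1$. The only facts about branches that the proof quotes are the Newton--Puiseux theorem and Zariski's formula for the $\bb_i$, and the latter serves only to express the answer in terms of the semigroup.

Two ingredients come from earlier work. The stratification by the order of $x$, and the exclusion of inclusions by playing this order against the dimension, are those of \cite{Mo}. Lemma \ref{order} is the classical computation of an intersection number from an order of contact (see \cite{Me}), which \cite{Mo} uses to pass from $C$ to its approximate roots. Guibert used Puiseux expansions along arcs to compute the motivic zeta function of a plane curve \cite{G} (see also \cite[\S3]{GLM}), and this is the closest precedent for our method. What we add is the description of each whole stratum by the single number $\rho$, and the comparison of the strata directly from the equation which defines $\rho$.

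Section 2 fixes the notation for jets, and section 3 computes the order of the equation of a branch along an arc. Section 4 proves the theorem and then derives the numerical formulas and the equisingularity statement of \cite{Mo}.

\section{Jets}

Let $m\ge1$ and $R_m=\C[t]/(t^{m+1})$. We view $R_m$ as an affine space of dimension $m+1$, in which the units form an open set $R_m^*$. The $m$-th jet scheme of the plane is $\C^2_m=R_m^2$, and codimensions of sets of jets are taken in this space. We write $\ord$ for the order in $t$, with $\ord 0=\infty$, and $[r]$ for the largest integer $\le r$.

Components and dimensions depend only on the reduced structure, so we work with closed points. If $f$ is an equation of $C$, then
$$C_m^0=\{(\xi,\eta)\in(tR_m)^2 : f(\xi,\eta)=0 \text{ in } R_m\}.$$
Thus a pair of series $\xi,\eta\in t\C[[t]]$ represents a point of $C_m^0$ if and only if $\ord f(\xi,\eta)>m$. This condition is unchanged when $f$ is multiplied by a unit of $\C[[x,y]]$. A formal change of coordinates at $0$ induces an algebraic automorphism of $(tR_m)^2$, so we may use any formal coordinates $(x,y)$ in which $x$ is the given transversal parameter.

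\section{Puiseux series of complex branches}

We refer to \cite{Z} for the classical facts (\ref{NP}) and (\ref{Zar}). Let $f\in\C[[x,y]]$ be irreducible of multiplicity $\beta_0>1$, with $f(0,y)$ of order $\beta_0$. The Newton--Puiseux theorem says that, after multiplication of $f$ by a unit,
\begin{equation}\label{NP}
f(s^{\beta_0},y)=\prod_{w^{\beta_0}=1}\bigl(y-\varphi(ws)\bigr),\qquad \varphi(s)=\sum_{p\ge\beta_0}a_ps^p,
\end{equation}
where $\beta_0$ and the \emph{exponents} of $\varphi$, that is, the $p$ with $a_p\neq0$, have no common factor. Put $e_0=\beta_0$. As long as $e_{i-1}>1$, let $\beta_i$ be the least exponent not divisible by $e_{i-1}$, and put $e_i=\gcd(e_{i-1},\beta_i)$ and $n_i=e_{i-1}/e_i$. The process stops at $e_g=1$. The minimal generators of the semigroup of the branch are given by $\bb_0=\beta_0$ and
\begin{equation}\label{Zar}
e_{i-1}\bb_i=e_{i-1}\beta_i+\sum_{\nu=1}^{i-1}(e_{\nu-1}-e_\nu)\beta_\nu\qquad(1\le i\le g),
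\end{equation}
and they satisfy $\gcd(\bb_0,\dots,\bb_i)=e_i$. In particular $\bb_1=\beta_1$. We put $\beta_{g+1}=\bb_{g+1}=\infty$ and
$$m_1=\beta_1/e_1,\qquad \ell=\operatorname{lcm}(\beta_0,\beta_1)=n_1\beta_1=m_1\beta_0 .$$
Note that $2\le n_1<m_1$. Subtracting from $y$ a polynomial in $x$ and rescaling $y$, we assume that $\varphi(s)=s^{\beta_1}+\text{higher terms}$.

For $w^{\beta_0}=1$, let $b(w)$ be the order in $s$ of $\varphi(ws)-\varphi(s)$. It is the least exponent $p$ with $w^p\ne1$, so it equals $\beta_i$ when $w^{e_{i-1}}=1\neq w^{e_i}$. Hence $b$ takes the value $\beta_i$ exactly $e_{i-1}-e_i$ times, and $b(1)=\infty$.

For an integer $k\ge1$ we always write $\lambda=k/e_1$, and we define
$$H_k(r)=\sum_{w^{\beta_0}=1}\min\bigl(r,\lambda b(w)\bigr),\qquad 0\le r\le\infty .$$
The term $w=1$ equals $r$, so this continuous function is strictly increasing and $H_k(r)\ge r$. From the values of $b$ and from (\ref{Zar}) we get, for $1\le i\le g$,
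\begin{equation}\label{H}
H_k(\lambda\beta_i)=\lambda e_{i-1}\bb_i,\qquad H_k \text{ has slope } e_i \text{ between } \lambda\beta_i \text{ and } \lambda\beta_{i+1}.
\end{equation}
For $i=1$, we have $\lambda\beta_1=km_1$ and $H_k(km_1)=k\ell$.

\begin{lem}\label{order}
Let $\xi,\eta\in t\C[[t]]$ with $\ord\xi=kn_1$. Let $r$ be the maximum of $\ord(\eta-\varphi(\sigma))$ over the $\beta_0$-th roots $\sigma$ of $\xi$ in $\C[[t^{1/\beta_0}]]$. Then $\ord f(\xi,\eta)=H_k(r)$.
\end{lem}

\begin{proof}
Choose $\sigma$ attaining the maximum. It has order $\lambda$, so the two summands in
$$\eta-\varphi(w\sigma)=\bigl(\eta-\varphi(\sigma)\bigr)+\bigl(\varphi(\sigma)-\varphi(w\sigma)\bigr)$$
have orders $r$ and $\lambda b(w)$. Their sum has order $\min(r,\lambda b(w))$: this is clear if the two orders differ, and follows from the maximality of $r$ if they agree. Now put $s=\sigma$ and $y=\eta$ in (\ref{NP}).
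\end{proof}

\section{Components of the jet schemes of a branch}

Fix $m\ge1$. Consider the linear space
$$L_m=\{(\xi,\eta)\in R_m^2 : \beta_1\ord\xi>m,\ \ \beta_0\ord\eta>m\},$$
which has codimension $2+[m/\beta_0]+[m/\beta_1]$, and the locally closed sets
$$C_m^k=\Cont^{kn_1}(x)_m\qquad(k\ge1,\ k\ell\le m).$$

\begin{prop}\label{strata}
The set $C_m^0$ is the disjoint union of $L_m$ and the $C_m^k$.
\end{prop}

\begin{proof}
Let $\xi,\eta\in t\C[[t]]$. For every $\beta_0$-th root $\sigma$ of $\xi$, the series $\varphi(\sigma)$ has order $(\beta_1/\beta_0)\ord\xi$. So (\ref{NP}) gives
$$\ord f(\xi,\eta)\ge\min(\beta_1\ord\xi,\ \beta_0\ord\eta),$$
with equality if the two numbers on the right differ. Hence $L_m\subset C_m^0$, and for a jet in $C_m^0\setminus L_m$ the two numbers are equal and at most $m$. Their common value is then a multiple $k\ell$ of $\ell$, so $\ord\xi=kn_1$. The order of $\xi$ shows that the union is disjoint.
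\end{proof}

For $k\ge1$, let $j$ be the largest element of $\{2,\dots,g+1\}$ such that $\kappa=\lambda e_{j-1}$ is an integer. Equivalently,
\begin{equation}\label{jk}
k=\kappa n_2\cdots n_{j-1},\qquad\text{where } j=g+1 \text{ or } n_j\nmid\kappa .
\end{equation}
Each such pair $(j,\kappa)$ with $\kappa\ge1$ arises from exactly one $k$. The exponents $p<\beta_j$ of $\varphi$ are multiples of $e_{j-1}$, so for them $\lambda p$ is an integer. If $j\le g$, then $\lambda\beta_j$ is not an integer, because $\lambda e_{j-1}$ is one and $\lambda e_j$ is not.

For $k\ell\le m$ we define the real number $\rho_k$ and the integer $c_k$ by
$$H_k(\rho_k)=m,\qquad c_k=kn_1+[\rho_k]+1 .$$
We have $km_1\le\rho_k\le m$.

\begin{prop}\label{param}
Let $k\ell\le m$. Then $C_m^k$ is nonempty if and only if $\rho_k<\lambda\beta_j$, that is, if and only if $m<\kappa\bb_j$. In this case it is irreducible of codimension $c_k$.
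\end{prop}

\begin{proof}
The two inequalities are equivalent, since $H_k(\lambda\beta_j)=\kappa\bb_j$. Let $\xi,\eta\in t\C[[t]]$ with $\ord\xi=kn_1$. The $\beta_0$-th roots of $\xi$ are the series $t^\lambda u$, where $u$ runs over the $\beta_0$ units of $\C[[t]]$ with $\xi=t^{kn_1}u^{\beta_0}$. By lemma \ref{order}, $\ord f(\xi,\eta)>m$ if and only if $\ord(\eta-\varphi(t^\lambda u))>\rho_k$ for one of these $u$. We can write this inequality as
\begin{equation}\label{crit}
\ord\bigl(\eta-P(u)\bigr)>\rho_k,\qquad\text{where } P(u)=\sum_{\lambda p\le\rho_k}a_pt^{\lambda p}u^p .
\end{equation}

If $\lambda\beta_j\le\rho_k$, the fractional power $t^{\lambda\beta_j}$ has coefficient $a_{\beta_j}u(0)^{\beta_j}\neq0$ in $P(u)$. It does not occur in $\eta$, so (\ref{crit}) fails and $C_m^k$ is empty.

If $\rho_k<\lambda\beta_j$, then $P(u)$ is a polynomial in $t$ and $u$. Put $V=t^{[\rho_k]+1}R_m$. By (\ref{crit}), $C_m^k$ is the image of the morphism
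$$R_m^*\times V\longrightarrow R_m^2,\qquad (u,z)\longmapsto\bigl(t^{kn_1}u^{\beta_0},\ P(u)+z\bigr),$$
so it is nonempty and irreducible. The first projection maps $C_m^k$ onto the set of elements of order $kn_1$, which has codimension $kn_1$ in $R_m$. By (\ref{crit}) again, each fiber is a finite union of translates of $V$, which has codimension $[\rho_k]+1$ in $R_m$. Therefore $\codim C_m^k=c_k$.
\end{proof}

We next compare the strata with one another.

\begin{lem}\label{compare}
Let $k\ge1$.
\begin{enumerate}
\item[(i)] If $(k+1)\ell\le m$, then $c_k>c_{k+1}$.
\item[(ii)] If $k\ell+e_1\le m$, then $c_k\ge\codim L_m$.
\item[(iii)] If $k\ell\le m<k\ell+e_1$ and $C_m^k\ne\emptyset$, then $L_m\subset\overline{C_m^k}$ and $c_k=\codim L_m-1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $r=\rho_{k+1}$, so that $r\ge(k+1)m_1$. Pass from the sum $H_{k+1}(r)=m$ to the sum $H_k(r+m_1)$. The $\beta_0-e_1$ terms with $b(w)=\beta_1$ each decrease by $m_1$, and the other $e_1$ terms each increase by at most $m_1$. Since $\beta_0-e_1\ge e_1$, we get $H_k(r+m_1)\le m$. Hence $\rho_k\ge\rho_{k+1}+m_1$ and $c_k-c_{k+1}\ge m_1-n_1>0$.

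For the other two parts put $h=[(m-k\ell)/e_1]$, so that
$$[m/\beta_0]=km_1+[h/n_1],\qquad [m/\beta_1]=kn_1+[h/m_1].$$

(ii) Here $h\ge1$, so $[h/n_1]+[h/m_1]\le h/2+h/3<h$. Beyond $km_1$ the slope of $H_k$ is at most $e_1$, so $\rho_k\ge km_1+h$. These two inequalities give
$$\codim L_m\le k(n_1+m_1)+h+1\le c_k .$$

(iii) Here $h=0$, so $L_m=t^{kn_1+1}R_m\times t^{km_1+1}R_m$. Suppose that $\rho_k\ge km_1+1$. As $C_m^k\neq\emptyset$, the number $\lambda\beta_2>km_1$ is an integer or exceeds $\rho_k$, and in both cases it is at least $km_1+1$. Then (\ref{H}) gives $m\ge H_k(km_1+1)=k\ell+e_1$, a contradiction. Thus $[\rho_k]=km_1$, which gives the value of $c_k$. Moreover $P(u)=t^{km_1}u^{\beta_1}$, and (\ref{crit}) with $\alpha=u(0)$ shows that
$$C_m^k=\bigcup_{\alpha\in\C^*}\Bigl((\alpha^{\beta_0}t^{kn_1},\ \alpha^{\beta_1}t^{km_1})+L_m\Bigr).$$
Letting $\alpha$ tend to $0$, we find $L_m\subset\overline{C_m^k}$.
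\end{proof}

The following statement is \cite[Theorem 4.9]{Mo} for $g\ge2$, and gives the components of \cite[Corollary 4.4]{Mo} for $g=1$.

\begin{theo}[Mourtada]\label{main}
Let $g\ge1$ and $m\ge1$. Put $q=0$ if $m<n_1\bb_1+e_1$, and otherwise define $q\ge1$ by $qn_1\bb_1+e_1\le m<(q+1)n_1\bb_1+e_1$. The following sets are pairwise distinct, and they are the irreducible components of $C_m^0$:
\begin{itemize}
\item $C_{m\kappa I}=\overline{\Cont^{\kappa\bb_0}(x)_m}$, for $\kappa\ge1$ with $\kappa\bb_0\bb_1+e_1\le m$;
\item $C^j_{m\kappa v}=\overline{\Cont^{\kappa\bb_0/(n_j\cdots n_g)}(x)_m}$, for $2\le j\le g$ and $\kappa\ge1$ with $n_j\nmid\kappa$ and $\kappa n_1\cdots n_{j-1}\bb_1+e_1\le m<\kappa\bb_j$;
\item $B_m=\Cont^{>qn_1}(x)_m$.
\end{itemize}
In particular, $C_m^0=\Cont^{>0}(x)_m$ is irreducible when $m<n_1\bb_1+e_1$.
\end{theo}

\begin{proof}
By (\ref{jk}) and proposition \ref{param}, the first two families consist exactly of the nonempty $\overline{C_m^k}$ with $1\le k\le q$, the first family being the case $j=g+1$. These sets are irreducible.

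We have $q\ell\le m<(q+1)\ell+e_1<(q+2)\ell$. By proposition \ref{strata}, the closed set $B_m$ equals $L_m$, unless $(q+1)\ell\le m$ and $C_m^{q+1}\neq\emptyset$. In that case $B_m=L_m\cup C_m^{q+1}=\overline{C_m^{q+1}}$ by lemma \ref{compare}(iii). So $B_m$ is irreducible and contains $L_m$, and $C_m^0$ is the union of the sets in the list
$$\overline{C_m^1},\ \dots,\ \overline{C_m^q},\ B_m,$$
from which we delete the empty ones.

Let $Z=\overline{C_m^k}$ come before $Z'$ in this list. The coefficient of $t^{kn_1}$ in $\xi$ vanishes on $Z'$ but not on $Z$, so $Z\not\subset Z'$. By lemma \ref{compare}(i) and (ii) we have $\dim Z\le\dim Z'$, so $Z'\subset Z$ would force $Z'=Z$, which has just been excluded. No member of the list contains another, and the theorem follows.
\end{proof}

\begin{ex}
The branch $x=s^4$, $y=s^6+s^9$, also considered in \cite{Mo}, has semigroup $\langle4,6,15\rangle$. Here $H_1(r)=2\min(r,3)+\min(r,9/2)+r$, and $\rho_1=3,\ 7/2,\ 4,\ 9/2$ for $m=12,13,14,15$. For $m=12$ and $m=13$, the set $C_m^1$ is dense in $C_m^0$. For $m=14$ there are two components, $\overline{C_{14}^1}$ and $L_{14}$, both of codimension $7$. For $m=15$ the truncation reaches $t^{9/2}$, so $C_{15}^1$ is empty and $C_{15}^0=L_{15}$.
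\end{ex}

We finish by deriving the formulas which accompany the theorem in \cite{Mo}. The first corresponds to \cite[Proposition 4.7]{Mo}.

\begin{cor}
Suppose that $C_m^k\neq\emptyset$, and let $i\in\{1,\dots,g\}$ be the index with $\lambda e_{i-1}\bb_i\le m<\lambda e_i\bb_{i+1}$. Then
$$\codim C_m^k=\frac{k}{e_1}\Bigl(\bb_0+\bb_1+\sum_{\nu=1}^{i-1}(\bb_{\nu+1}-n_\nu\bb_\nu)-n_i\bb_i\Bigr)+\Bigl[\frac{m}{e_i}\Bigr]+1 .$$
\end{cor}

\begin{proof}
By (\ref{H}), $\rho_k=\lambda(\beta_i-n_i\bb_i)+m/e_i$. Since $\lambda\beta_i\le\rho_k<\lambda\beta_j$, we have $i<j$. Hence $\lambda e_i$ is an integer, and so is $\lambda(\beta_i-n_i\bb_i)$. It remains to use $kn_1=\lambda\bb_0$ and the identity $\beta_{\nu+1}-\beta_\nu=\bb_{\nu+1}-n_\nu\bb_\nu$, which follows from (\ref{Zar}).
\end{proof}

For the remaining corollaries (compare \cite[Corollaries 4.10, 4.11 and 4.13]{Mo}) we note that, for every $k\ge1$,
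\begin{equation}\label{death}
\kappa\bb_j=H_k(\lambda\beta_j)\ge H_k(\lambda\beta_2)=k\bb_2=k\ell+k(\beta_2-\beta_1).
\end{equation}

\begin{cor}\label{count}
If $m\ge(q+1)\bb_2$, then $q+1<n_2$ and $C_m^0=L_m$ is irreducible. Otherwise $C_m^0$ has
$$N(m)=q+1-\sum_{j=2}^g\Bigl(\Bigl[\frac{m}{\bb_j}\Bigr]-\Bigl[\frac{m}{n_j\bb_j}\Bigr]\Bigr)$$
irreducible components. In all cases $\codim C_m^0=2+[m/\beta_0]+[m/\beta_1]-\varepsilon$, where $\varepsilon=1$ if $(q+1)\ell\le m<(q+1)\bb_2$, and $\varepsilon=0$ if not.
\end{cor}

\begin{proof}
If $m\ge(q+1)\bb_2$, then $g\ge2$ and
$$(q+1)e_2\le(q+1)(\beta_2-\beta_1)\le m-(q+1)\ell<e_1 .$$
So $q+1<n_2$, every $k\le q+1$ has $(j,\kappa)=(2,k)$, and all the $C_m^k$ are empty.

If $m<(q+1)\bb_2$, then by (\ref{death}) every pair $(j,\kappa)$ as in (\ref{jk}) with $\kappa\bb_j\le m$ comes from some $k\le q$. These pairs index the empty $C_m^k$, and the sum in the statement counts them. In this case $C_m^{q+1}$ is nonempty whenever $(q+1)\ell\le m$.

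Finally, the proof of the theorem shows that $B_m$ is a component of largest dimension. It equals $L_m$ if $\varepsilon=0$, and lemma \ref{compare}(iii) gives its codimension if $\varepsilon=1$.
\end{proof}

\begin{cor}
We have $\displaystyle\min_{m\ge1}\frac{\codim C_m^0}{m+1}=\frac1{\beta_0}+\frac1{\beta_1}$.
\end{cor}

\begin{proof}
If $\varepsilon=0$, use $1+[m/\beta_i]\ge(m+1)/\beta_i$ for $i=0,1$. Both are equalities for $m=\ell-1$. If $\varepsilon=1$, the codimension is $(q+1)(n_1+m_1)+1$, while $m+1\le(q+1)\ell+e_1$ gives
\[(m+1)\Bigl(\frac1{\beta_0}+\frac1{\beta_1}\Bigr)\le(q+1)(n_1+m_1)+\frac12+\frac13 .\qedhere\]
\end{proof}

Truncation of jets sends $B_{m+1}$ into $B_m$ and $\overline{C_{m+1}^k}$ into $\overline{C_m^k}$, and the last set lies in $B_m$ when $m=k\ell+e_1-1$. These maps between components are the edges of the tree $T_{C,0}$ of \cite{Mo}, which is rooted at $B_1$ and has the components of $C_m^0$ as vertices of level $m$. By theorem \ref{main}, it consists of the trunk $B_1,B_2,\dots$ and, for each $k\ge1$, of the possibly empty chain of the $\overline{C_m^k}$ with $k\ell+e_1\le m<\kappa\bb_j$. This chain is attached to the trunk at level $k\ell+e_1-1$.

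\begin{cor}
The rooted tree $T_{C,0}$, together with the largest $m$ such that $\dim C_m^0=2m$, carries the same information as $(\bb_0,\dots,\bb_g)$.
\end{cor}

\begin{proof}
We have $\dim C_m^0=2m$ exactly when every $m$-jet centered at $0$ lies on $C$, so the largest such $m$ is $\bb_0-1$. The description above shows that the $\bb_i$ determine the tree.

Conversely, the infinite chains are those with $j=g+1$. So the vertices at which two infinite paths from the root separate have the levels $\kappa\bb_0\bb_1+e_1-1$, $\kappa\ge1$. They determine the trunk and the product $\bb_0\bb_1$, hence $\bb_1$, $e_1$ and $\ell$. Suppose that $\bb_0,\dots,\bb_{j-1}$ are known for some $j\ge2$, and that $e_{j-1}>1$. Take $\kappa=e_{j-1}+1$, which is prime to $n_j$, and $k=\kappa e_1/e_{j-1}$. Then $k>e_1$, so $\kappa\bb_j>k\ell+e_1$ by (\ref{death}). Hence a nonempty chain leaves the trunk at level $k\ell+e_1-1$. It ends at level $\kappa\bb_j-1$, and this gives $\bb_j$.
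\end{proof}

\end{document}
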